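\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{On denominators of Klingen--Eisenstein series and Selmer groups of standard $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Siegel cusp eigenform of arbitrary degree, either of level $1$ and weight $k$ or in the plus space of weight $k-1/2$, where $4\mid k$.
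We show that, at large primes $p$, a normalized standard $L$-value of $f$ divides the denominator of the Klingen--Eisenstein series of $f$ in high degree.
This gives congruences with cusp forms without any hypothesis on Fourier coefficients.
We deduce the lower bound for the Selmer group suggested by the Bloch--Kato conjecture, up to a term which vanishes when $p$ satisfies Vandiver's conjecture.
The prime $p$ need not be ordinary or regular.
In integral weight the bound assumes that certain Galois representations are crystalline; in half-integral weight this is known.
\end{abstract}

\section{Introduction}

The $p$-adic behaviour of a Siegel--Eisenstein series can be read off from explicit formulas for its Fourier coefficients.
In this way B\"ocherer, Gunji and Kikuta \cite{BGK} identified many $p$-adic limits of such series with classical modular forms.
Their result complements earlier ones, which used theta series and at first required a regular prime.

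For the Klingen--Eisenstein series of a cusp form $f$ of degree $r$, no comparable formula is available, and even the denominator is hard to determine.
It should be governed by a value of the standard $L$-function of $f$, just as it is governed by Bernoulli numbers when $r=0$.
Upper bounds of this kind are known \cite{Mi}.
Congruences with cusp forms, first found by Kurokawa \cite{Ku}, require a lower bound, that is, a Fourier coefficient in which the $L$-value does not cancel.
The existence of such a coefficient is usually a hypothesis; see \cite{KM,KT,BBK}.

We have two goals. The first is to remove this hypothesis for every $r$, at the cost of letting the degree of the Eisenstein series grow (Theorem \ref{thm:cong}).
We write the Eisenstein series in terms of theta series of even unimodular lattices.
These are closed under multiplication, and this turns the solution of the basis problem into an integral statement which is uniform in the weight.

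The second is a converse to Herbrand's theorem for standard $L$-functions of arbitrary degree (Theorem \ref{thm:sel}).
If $\Lambda(f)$ is the normalized $L$-value and $\Sel$ is the corresponding Bloch--Kato Selmer group, it reads
\[
v(\Lambda(f))\le \len\Sel+\sum_{j=1}^{k-r-1}\len\bigl(K_{4j}(\Z)\otimes\OO\bigr).
\]
The sum is zero if $p$ satisfies Vandiver's conjecture.
Irregular primes are allowed, because the Bernoulli numbers in the mass formula cancel exactly against the odd parts of cyclotomic class groups.
In half-integral weight all the facts about Galois representations which we use are in the literature.
In integral weight we have to assume one case of crystallinity, stated in \S\ref{sec:gal}.

The passage from congruences to Selmer groups is due to Ribet \cite{Ri} and Wiles \cite{Wi}, and we use it in the form given by Bella\"\i che and Chenevier \cite{BC}.
Obtaining the congruences from the norm of a theta lift was proposed, for unitary groups, by Harris, Li and Skinner \cite{HLS}.
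Chenevier and Lannes \cite{CL} proved Eisenstein congruences by means of the Niemeier lattices.
Remark \ref{rem:comp} compares our conditions with those of earlier work.

\paragraph{Notation}
Let $r\ge1$ and $\delta\in\{0,1\}$. Let $k>2r+2$ be a multiple of $4$, and put
\[
m=2k-\delta,\qquad B=\prod_{j=1}^{k-r-1}B_{2j},
\]
where $B_{2j}$ is the Bernoulli number.
If $\delta=0$, then $M_k^n$ is the space of Siegel modular forms of degree $n$, weight $k$ and level $1$.
If $\delta=1$, it is the space of Jacobi forms of degree $n$, weight $k$ and index $1$.
By Ibukiyama \cite{Ib}, the latter is the plus space of Siegel modular forms of degree $n$ and weight $m/2$.
We write $S_k^n$ for the cusp forms, $S_k^n(\Z)$ for those with integral Fourier coefficients, and $S_k^n(A)=S_k^n(\Z)\otimes A$.

The standard $L$-function $L(s,F)$ of an eigenform $F\in M_k^n$ is taken in the unitary normalization. It has degree $2n+1-\delta$; see \cite{Mu} for $\delta=1$.
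If its Euler factor at an odd prime $q$ is $\prod_\beta(1-\beta q^{-s})^{-1}$, we call the $\beta$ the Satake parameters and put
\[
P_q(F,t)=\prod_\beta(1-q^{m/2-1}\beta t).
\]

Let $p>2k+1$ be a prime, and fix embeddings of $\overline\Q$ into $\C$ and $\overline\Q_p$.
Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$ and valuation $v$, $v(\varpi)=1$.
Lengths are taken over $\OO$.
The valuation of a modular form or of a function is the minimum over its Fourier coefficients or values.
Two eigenforms of the same degree are \emph{Hecke congruent} mod $\varpi^e$ if their polynomials $P_q$ are congruent mod $\varpi^e$ for all $q\nmid 2p$.

\section{Klingen--Eisenstein series as theta series}

This section collects the classical results which we need and proves an integral form of the basis theorem.

\subsection{Theta series and Hecke operators}

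If $\delta=0$, let $X$ be the set of classes of positive definite even unimodular lattices $L$ of rank $2k$.
If $\delta=1$, let $X$ be the set of classes of pairs $(L,\alpha)$, with $L$ as before and $\alpha\in L$, $(\alpha,\alpha)=2$.
Thus $X$ is the class set of a genus for the orthogonal group $O(V)$ of a definite space $V$ of dimension $m$, namely $L\otimes\Q$ or $\alpha^\perp$.
Let $w_x$ be the order of the automorphism group of $x\in X$. It is prime to $p$, since $p-1>2k$.
The Minkowski--Siegel mass formula gives
\begin{equation}\label{eq:mass}
\sum_{x\in X}\frac1{w_x}=\Bigl(\frac{|B_k|}{2k}\Bigr)^{1-\delta}\prod_{j=1}^{k-1}\frac{|B_{2j}|}{4j}.
\end{equation}

For $y\in L^n$ let $Q(y)$ be half the Gram matrix of $y$. We put
\[
\theta_x^n=\sum_{y\in L^n}\exp 2\pi i\Bigl(\tr(Q(y)Z)+\sum_{j=1}^n(\alpha,y_j)z_j\Bigr)\in M_k^n,
\]
omitting the terms with $z_j$ if $\delta=0$.
For functions $\phi,\psi$ on $X$ we put
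\[
\Theta^n\phi=\sum_x\frac{\phi(x)}{w_x}\theta_x^n,\qquad
(\phi,\psi)=\sum_x\frac{\phi(x)\psi(x)}{w_x}.
\]
The Siegel operator sends $\Theta^n\phi$ to $\Theta^{n-1}\phi$, and the first non-zero member of this sequence is a cusp form.
The Fourier coefficient of $\Theta^m\phi$ at the Gram matrix of $x$ is $\phi(x)$.
Hence $\Theta^m$ is injective, and
\begin{equation}\label{eq:top}
v(\Theta^m\phi)=v(\phi).
\end{equation}

For odd $q$, the spherical Hecke algebras $\mathcal H_q$ of $O(V)(\Q_q)$ act on $\Z[X]$ by commuting self-adjoint operators; see \cite[Chapters 4 and 6]{CL}.
An \emph{eigenfunction} is a common eigenvector $\phi$ of these algebras.
It has $m-\delta$ Satake parameters at each odd $q$, and we define $P_q(\phi,t)$ as above.
The coefficients of $P_q(\phi,t)$ are the eigenvalues of certain fixed elements of $\mathcal H_q[1/q]$.

\begin{Prop}[Rallis \cite{Ra}]\label{prop:rallis}
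The kernel of $\Theta^n$ is stable under $\mathcal H_q$, and the induced operators on the image are Hecke operators.
If $\phi$ is an eigenfunction and $F=\Theta^n\phi\neq0$, then $F$ is an eigenform at all odd $q$, and
\[
P_q(\phi,t)\prod_{i=m-n-1}^{n-1}(1-q^it)=P_q(F,t)\prod_{i=n}^{m-n-2}(1-q^it).
\]
Here empty products are $1$.
\end{Prop}

\subsection{The pullback formula}

By Siegel's theorem, the weighted average of the $\theta_x^{n+r}$ is the Siegel--Eisenstein series ($\delta=0$) or the Jacobi--Eisenstein series ($\delta=1$).
The formula for its restriction to degrees $n$ and $r$ therefore takes the following form.
We write $\langle\ ,\ \rangle$ for the Petersson product and $\Gamma_r(s)=\prod_{i=0}^{r-1}\Gamma(s-i/2)$.

\begin{Prop}[B\"ocherer \cite{Bo} for $\delta=0$; Arakawa \cite{Ara} and Murase \cite{Mu} for $\delta=1$]\label{prop:pull}
Let $f\in S_k^r$ be a Hecke eigenform. Then
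\[
\sum_x\frac{\langle f,\theta_x^r\rangle}{w_x}\,\theta_x^r=c(f)f,\qquad
c(f)=\mu\,\frac{L(m/2-r,f)}{\zeta(k)^{1-\delta}\prod_{i=1}^r\zeta(2k-2i)}\sum_x\frac1{w_x}\neq0,
\]
where $\mu$ equals $\pi^{r(r+1)/2}\,\Gamma_r((m-r-1)/2)/\Gamma_r(m/2)$ up to sign and a power of $\sqrt2$.
If $n>r$ and $k>n+r+1+\delta$, then $\sum_x w_x^{-1}\langle f,\theta_x^r\rangle\theta_x^n$ is $c(f)$ times the Klingen--Eisenstein series of $f$ in degree $n$.
\end{Prop}

In particular $S_k^r$ lies in the span of the $\theta_x^r$.
By \eqref{eq:mass} and Euler's formula for $\zeta(2j)$,
\begin{equation}\label{eq:c}
c(f)=u\,\pi^{-d}B\,L(m/2-r,f),\qquad d=(2r+1-\delta)k-\tfrac32r(r+1),
\end{equation}
where $u$ is algebraic and $v(u)=0$.

From now on $f\in S_k^r$ is a Hecke eigenform with real algebraic Fourier coefficients, scaled so that $v(f)=0$. We define
\[
\phi_f(x)=\langle f,\theta_x^r\rangle/c(f),\qquad [f]^n=\Theta^n\phi_f\quad(n\ge r).
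\]
Thus $[f]^r=f$, and $[f]^n$ is the Klingen--Eisenstein series whenever that series converges. We keep the name for all $n$.
The function $\phi_f$ is the unique preimage of $f$ orthogonal to $\ker\Theta^r$.
Since $\Theta^r$ and $(\ ,\ )$ are defined over $\Q$, it has real algebraic values.
By Proposition \ref{prop:rallis} it is an eigenfunction.
Moreover $\langle f,f\rangle=c(f)(\phi_f,\phi_f)$.

For $g$ in the $\Q$-span of the $\theta_x^r$, put $\lambda(g)=\langle f,g\rangle/\langle f,f\rangle$.
Then $\lambda(\theta_x^r)=\phi_f(x)/(\phi_f,\phi_f)$ is algebraic, and we extend $\lambda$ linearly to $p$-adic coefficients.
The \emph{congruence number} $\eta_f\in\OO$ is defined up to a unit by $\lambda(S_k^r(\OO))=\eta_f^{-1}\OO$.
Following Hida's normalization of periods, we put
\[
\Lambda(f)=\eta_f\,\frac{L(m/2-r,f)}{\pi^d\langle f,f\rangle}.
\]
By \eqref{eq:c} we have
\begin{equation}\label{eq:key}
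\eta_f\,\lambda(\theta_x^r)=u\,B\,\Lambda(f)\,\phi_f(x)\qquad(x\in X).
\end{equation}

\subsection{Integral combinations of theta series}

\begin{Prop}\label{prop:basis}
There is a constant $p_0(r)$, independent of $k$, such that for $p>p_0(r)$ every element of $S_k^r(\OO)$ is an $\OO$-linear combination of the $\theta_x^r$.
\end{Prop}

\begin{proof}
Let $R$ be the graded ring of Siegel modular forms of degree $r$ and level $1$, with weights divisible by $4$ and coefficients in $\Z[1/2]$.
Put $\mathcal S=\bigoplus_k S_k^r(\Z[1/2])$, the sum being over all $k>2r+2$ with $4\mid k$.

By \cite[Chapter V, \S\S1--2]{FC}, the ring $R$ is finitely generated, and so is the corresponding ring $R'$ of principal level $4$ over $\Z[1/2,i]$.
Taking invariants of a finite group, we see that $R'$ is a finite $R$-module.
If $\delta=0$, then $\mathcal S$ is an ideal of $R$.
If $\delta=1$, write the theta decomposition of a Jacobi form as $\sum_{\nu\in(\Z/2\Z)^r}h_\nu(Z)\vartheta_\nu(Z,z)$.
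Sending it to $(h_\nu(Z)\vartheta_0(Z,0))_\nu$ embeds $\mathcal S$ into $(R')^{2^r}$ as an $R$-module.
So in both cases $\mathcal S$ is a finite $R$-module.

Choose homogeneous generators of $R$ of positive weight, and let $g_1,\dots,g_s$ be powers of them of weight greater than $2r+2$.
Then $R$, and hence $\mathcal S$, is finite over $\Z[1/2][g_1,\dots,g_s]$.
Let $F_1,\dots,F_b$ be homogeneous generators of $\mathcal S$ over this ring.
By the basis theorem \cite{Bo}, each $g_i$ is a rational combination of theta series of even unimodular lattices.
By Proposition \ref{prop:pull}, each $F_j$ is a rational combination of the $\theta_x^r$ of its weight.
Let $p_0(r)\ge2$ bound the primes in the denominators of these finitely many expressions.

The product of $\theta_x^r$ with the theta series of an even unimodular lattice $L'$ is the series attached to $L\perp L'$, or to $(L\perp L',\alpha)$.
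Hence every product of an $F_j$ with a monomial in the $g_i$ is a $p$-integral combination of theta series. These products span $\mathcal S$.
\end{proof}

\section{Denominators and congruences}

\begin{Thm}\label{thm:cong}
Let $p>\max\{2k+1,p_0(r)\}$.

{\rm(1)} We have
\[
v([f]^m)\le -v(B\Lambda(f)).
\]
Equality holds if every eigenform in $M_k^r$ which is Hecke congruent to $f$ mod $\varpi$ is a cusp form.

{\rm(2)} There are cusp forms $G_i\in S_k^{n_i}$, with $r<n_i\le m$, and positive integers $e_i$ with the following properties.
The $G_i$ are eigenforms at all odd primes, with pairwise distinct systems of eigenvalues;
$G_i$ is Hecke congruent to $[f]^{n_i}$ mod $\varpi^{e_i}$; and
\[
\sum_i e_i\ge v(B\Lambda(f)).
\]
In particular, if $\varpi$ divides $\Lambda(f)$, then some $[f]^n$ with $n>r$ is Hecke congruent to a cusp form.
\end{Thm}

\begin{proof}
(1) By Proposition \ref{prop:basis} and the definition of $\eta_f$, we have $\min_xv(\eta_f\lambda(\theta_x^r))\le0$.
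The inequality now follows from \eqref{eq:key} and \eqref{eq:top}.

Let $\mathcal H$ be the $\OO$-algebra generated by the $\mathcal H_q$ with $q\nmid2p$.
In its image in ${\rm End}(\OO[X])$, let $\iota$ be the idempotent of the maximal ideal belonging to $\phi_f$.
For $\psi\in\OO[X]$ we have $(\phi_f,\psi)=(\phi_f,\iota\psi)$, that is, $\lambda(\Theta^r\psi)=\lambda(\Theta^r\iota\psi)$.
The form $\Theta^r\iota\psi$ is integral, and it is a combination of eigenforms Hecke congruent to $f$.
Under the stated condition it lies in $S_k^r(\OO)$.
Then all $\eta_f\lambda(\theta_x^r)$ are integral, and equality holds.

(2) Put
\begin{equation}\label{eq:e}
e=-v(\phi_f)\ge v(B\Lambda(f)).
\end{equation}
We may suppose that $e\ge1$.
Let $Y$ be the kernel of $\Theta^r$ on $\OO[X]$, and let $\T_Y$ be the image of $\mathcal H$ in ${\rm End}(Y)$.
It is reduced, because the operators are self-adjoint for a definite form.
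Let $\chi:\mathcal H\to\OO$ be the system of eigenvalues of $\phi_f$.

By Proposition \ref{prop:basis}, $f=\Theta^r\psi$ for some $\psi\in\OO[X]$. Therefore
\[
\varpi^e\phi_f-\varpi^e\psi\in Y .
\]
This element is congruent mod $\varpi^e$ to the eigenfunction $\varpi^e\phi_f$, which has valuation $0$.
So if $T\in\mathcal H$ kills $Y$, then $\chi(T)\equiv0$ mod $\varpi^e$. In other words, $\chi$ induces a surjection
\begin{equation}\label{eq:char}
\T_Y\longrightarrow\OO/\varpi^e.
\end{equation}

Let $\chi_1,\chi_2,\dots$ be the distinct systems of eigenvalues of $\mathcal H$ on $Y$.
Let $e_i\le e$ be maximal with $\chi_i\equiv\chi$ mod $\varpi^{e_i}$.
We claim that $\sum e_i\ge e$. This is clear if some $e_i$ equals $e$.
Otherwise choose $T_i$ with $v(\chi(T_i)-\chi_i(T_i))=e_i$.
The operator $\prod_i(T_i-\chi_i(T_i))$ kills $Y$, and the claim follows from \eqref{eq:char}.

For each $i$ with $e_i>0$, take an eigenfunction $\phi_i\in\ker\Theta^r$ belonging to $\chi_i$.
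Let $G_i=\Theta^{n_i}\phi_i$ be its first non-zero theta series.
It is a cusp form with $r<n_i\le m$, and Proposition \ref{prop:rallis} gives the congruence.
\end{proof}

\begin{Rem}
For fixed $r$ and large $k$, the only condition is $p>2k+1$.
For $r=1$ and $\delta=0$ this is so for all $k$, since the theta series of $E_8^3$ and of the Leech lattice differ by $720\Delta$.
\end{Rem}

\section{Standard $L$-values and Selmer groups}

\subsection{Galois representations}\label{sec:gal}

Let $\phi$ be an eigenfunction on $X$.
By Arthur \cite{Art} and Ta\"\i bi \cite{Tai}, it has a parameter $\bigoplus_i\pi_i[d_i]$; see also \cite[Chapter 8]{CL}.
Here $\pi_i$ is a self-dual cuspidal representation of $GL_{N_i}$ over $\Q$, unramified at all primes, and $\sum N_id_i=m-\delta$.
The Satake parameters of $\phi$ at $q$ are the numbers $\beta q^{(d_i-1)/2-l}$, where $\beta$ runs over those of $\pi_i$ and $0\le l<d_i$.
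The infinitesimal character of the parameter has the eigenvalues $m/2-1-l$ $(0\le l\le m-2)$, together with a second $0$ if $\delta=0$.

Let $\epsilon$ be the $p$-adic cyclotomic character, of Hodge--Tate weight $1$. We use the following statement.

\begin{quote}
{\bf(G)} For every pair $(\pi_i,d_i)$ which occurs for an eigenfunction on $X$, there is a semisimple $p$-adic representation $\sigma_i$ of $G_\Q={\rm Gal}(\overline\Q/\Q)$ with these properties.
It is unramified outside $p$, and the arithmetic Frobenius at $q$ has the eigenvalues $q^{(m-1-d_i)/2}\beta$.
It is crystalline at $p$, with Hodge--Tate weights in $[0,m-1-d_i]$.
\end{quote}

When the infinitesimal character of $\pi_i$ has distinct eigenvalues, such a $\sigma_i$ exists by \cite{CH} and the work quoted there.
\emph{Hence {\rm(G)} holds if $\delta=1$.}
If $\delta=0$, there remains the case in which one $\pi_i$ has the eigenvalue $0$ twice.
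We know of no reference for crystallinity in that case, and \emph{for $\delta=0$ we assume {\rm(G)} in the rest of this section.}

We put $\rho_\phi=\bigoplus_i\sigma_i\otimes(1\oplus\epsilon\oplus\dots\oplus\epsilon^{d_i-1})$.
It is crystalline with weights in $[0,m-2]$, and $\det(1-t\rho_\phi({\rm Frob}_q))=P_q(\phi,t)$.
Put $a=m-r-2$.
By Proposition \ref{prop:rallis} and Lemma \ref{lem:occ} (1) below,
\begin{equation}\label{eq:rho}
\rho_{\phi_f}=\rho_f\oplus\epsilon^r\oplus\epsilon^{r+1}\oplus\dots\oplus\epsilon^a,
\end{equation}
where $\rho_f$ has dimension $2r+1-\delta$ and Frobenius polynomials $P_q(f,t)$.
We realize $\rho_f$ on an $\OO$-lattice.

Let $U$ be an $\OO$-lattice with an action of $G_\Q$ unramified outside $p$.
Its Bloch--Kato Selmer group \cite{BK} is the group $\Sel(U)$ of classes in $H^1(\Z[1/p],U[1/p]/U)$ whose restriction at $p$ comes from $H^1_f(\Q_p,U[1/p])$.
The Selmer group attached to the value $L(m/2-r,f)$ is $\Sel(\rho_f\otimes\epsilon^{-a})$.

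\begin{Thm}\label{thm:sel}
Let $p>\max\{2k+1,p_0(r)\}$, and suppose that $\rho_f$ mod $\varpi$ is absolutely irreducible. If $\delta=0$, assume {\rm(G)}. Then
\[
v(\Lambda(f))\le\len\Sel(\rho_f\otimes\epsilon^{-a})+\sum_{j=1}^{k-r-1}\len\bigl(K_{4j}(\Z)\otimes\OO\bigr).
\]
If $p$ does not divide the class number of $\Q(\zeta_p)^+$, then
\[
v(\Lambda(f))\le\len\Sel(\rho_f\otimes\epsilon^{-a}).
\]
\end{Thm}

The proof needs two lemmas.
The first shows that the character $\epsilon^a$ in \eqref{eq:rho} is not a constituent of $\rho_\phi$ for any eigenfunction $\phi\in\ker\Theta^r$.
The second converts this into extensions of $\epsilon^a$ by the other constituents.

\subsection{Two lemmas}

\begin{Lem}\label{lem:occ}
Let $n\in\{r,r+1\}$, and let $\phi$ be an eigenfunction having $q^{m/2-n-1}$ as a Satake parameter at some odd prime $q$.

{\rm(1)} The parameter of $\phi$ contains ${\bf 1}[d_1]$ with $d_1\ge m-2n-1$ and $d_1\equiv m-1$ mod $2$.

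{\rm(2)} $\Theta^n\phi\neq0$.
\end{Lem}

\begin{proof}
Note that $k\ge2n+2$. Suppose that the given Satake parameter comes from $\pi_1[d_1]$.
The Satake parameters of $\pi_1$ have absolute value less than $q^{1/2}$ by \cite{JS}.
Hence $m/2-n-1<d_1/2$, that is, $d_1\ge m-2n-1>m/2$.
This forces $N_1=1$, so $\pi_1$ is trivial, and the parity of $d_1$ follows. This proves (1).

All other $d_i$ are smaller than $d_1$.
So the partial standard $L$-function of $\phi$ has a pole at $s=(d_1+1)/2$: one factor is $\zeta$ at $1$, and the others are absolutely convergent Euler products \cite{JS}.
Write $(d_1+1)/2=m/2-j$, with $0\le j\le n$.

Let $\Pi$ be an irreducible summand of the representation of $O(V)(\A)$ generated by $\phi$.
We apply the theorem of M\oe glin and of Ginzburg, Jiang and Soudry \cite[Theorem 1.1]{GJS}:
if the partial standard $L$-function of a cuspidal $\Pi$ has a pole at $m/2-j>0$, then for some automorphic sign character $\varepsilon$ the theta lift of $\Pi\otimes\varepsilon$ to degree $j$ is non-zero.
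Here a sign character is one which is locally either trivial or the determinant.
We unfold the theta integral over the $O(V)$-orbits in $V^j$.
This gives a subspace $W\subset V$ with $\dim W\le n$, and a finite adelic point $h$ of $O(V)$, such that
\[
P=\int_{O(W^\perp)(\Q)\backslash O(W^\perp)(\A)}\phi(gh)\varepsilon(g)\,dg\neq0 .
\]

Let $L_1$ be the even unimodular lattice corresponding to $h$.
Let $N$ be its intersection with $W$ if $\delta=0$, and with $W+\Q\alpha$ if $\delta=1$.
Then $N$ is primitive, of rank $s\le n+\delta$.
The discriminant group of its orthogonal complement is generated by $s$ elements.
So at each prime $\ell$ this complement has an even unimodular summand of rank at least $2k-2s\ge2$.
That summand contains a vector $y$ with $(y,y)/2\in\Z_\ell^\times$.
The reflection in $y$ fixes $N$ and preserves $L_1\otimes\Z_\ell$, so $P\ne0$ implies $\varepsilon_\ell=1$.
Also $\varepsilon_\infty=1$, because $\phi$ is invariant under $O(V)(\mathbb R)$.

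By Witt's theorem over local rings \cite[\S4]{Kn}, all primitive embeddings of $N$ into positive definite even unimodular lattices of rank $2k$ are locally equivalent.
Hence $P$ is a non-zero multiple of
\[
\sum_x\frac{\phi(x)}{w_x}\,r^*(x,N),
\]
where $r^*(x,N)$ counts the primitive embeddings of $N$ into $x$, respecting $\alpha$ if $\delta=1$.
By M\"obius inversion, $r^*(x,N)$ is an integral combination of the numbers of all embeddings of the even overlattices of $N$, with coefficients independent of $x$.
These numbers are Fourier coefficients of $\theta_x^n$. Thus $\Theta^n\phi\ne0$.
\end{proof}

The next lemma extends the Fitting ideal argument of \cite{Wi} to an arbitrary number of constituents.

\begin{Lem}\label{lem:det}
Let $\T$ be a reduced, local, finite flat $\OO$-algebra, and let $I$ be an ideal with $\T/I=\OO/\varpi^e$, $e\ge1$.
Let $\Sigma$ be a finite set, and let $A_{ij}$ $(i,j\in\Sigma)$ be finitely generated $\T$-submodules of $\T[1/p]$ such that
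\[
A_{ii}=\T,\qquad A_{il}A_{lj}\subset A_{ij},\qquad A_{ij}A_{ji}\subset I\quad(i\ne j).
\]
Fix $j$, and for $i\neq j$ put
\[
N_{ij}=A_{ij}\Big/\Bigl(IA_{ij}+\sum_{l\neq i,j}A_{il}A_{lj}\Bigr).
\]

{\rm(1)} If $N_{ij}=0$ for all $i\ne j$, then $A_{ij}=0$ for all $i\neq j$.

{\rm(2)} Suppose that in each field factor of $\T[1/p]$ some $A_{ij}$ with $i\ne j$ has non-zero image. Then $\sum_{i\ne j}\len N_{ij}\ge e$.
\end{Lem}

\begin{proof}
Consider a product $A_{l_1l_2}A_{l_2l_3}\cdots A_{l_sl_1}$ along a closed path.
It lies in $\T$, and it lies in $I$ if the path visits two different indices.

Write $N_{ij}=\bigoplus_\beta\OO/\varpi^{e_{i\beta}}$, and lift the generators to elements $x_{i\beta}\in A_{ij}$.
Put $U_i=\sum_{l\ne j}\sum_\gamma A_{il}x_{l\gamma}$. Then $A_{il}U_l\subset U_i\subset A_{ij}$, and
\[
A_{ij}=U_i+IA_{ij}+\sum_{l\ne i,j}A_{il}A_{lj}.
\]
Substitute this formula into its last term $|\Sigma|$ times.
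Every remaining product then follows a path which repeats an index, and whose consecutive indices are distinct.
Such a product lies in $IA_{ij}$.
Hence $A_{ij}=U_i+IA_{ij}$, and $A_{ij}=U_i$ by Nakayama's lemma. This proves (1).

Using $A_{lj}=U_l$ and $A_{il}A_{li}\subset I$ for $l\ne i$, we obtain
\[
\varpi^{e_{i\beta}}x_{i\beta}\in\sum_\gamma Ix_{i\gamma}+\sum_{l\ne i,j}\sum_\gamma A_{il}x_{l\gamma}.
\]
So the column vector $x=(x_{i\beta})$ satisfies $Cx=0$ for a square matrix $C=(C_{il})$ in block form.
The entries of $C_{il}$ lie in $A_{il}$, and $C_{ii}\equiv{\rm diag}(\varpi^{e_{i\beta}})$ mod $I$.
Under the hypothesis of (2), $x$ is non-zero in every field factor of $\T[1/p]$. Hence $\det C=0$.

Expand $\det C$ over permutations, and decompose each permutation into cycles.
By the first paragraph, the permutations which do not preserve the blocks contribute elements of $I$. Therefore
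\[
0=\det C\equiv\prod_i\det C_{ii}\equiv\varpi^{\sum e_{i\beta}}\bmod I,
\]
which gives $\sum e_{i\beta}\ge e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sel}}

Let $e$ be as in \eqref{eq:e}. Since $v(B)\ge0$, we may suppose that $e\ge1$.
Let $\T$ be the local factor of $\T_Y$ through which \eqref{eq:char} factors, and let $I\subset\T$ be the kernel.
Each field factor of $\T[1/p]$ belongs to an eigenfunction $\phi\in\ker\Theta^r$.

By Chebotarev's theorem, the traces of these $\rho_\phi$ define a pseudocharacter $\tau:G_\Q\to\T$ of dimension $m-\delta<p$.
Put $\Sigma=\{*\}\cup\{r,\dots,a\}$, $\rho_*=\rho_f$ and $\rho_i=\epsilon^i$. By \eqref{eq:rho},
\[
\tau\equiv\sum_{i\in\Sigma}\tr\rho_i\bmod I .
\]
The reductions of the $\rho_i$ are absolutely irreducible. They are pairwise distinct, because $a-r<p-1$ and $\dim\rho_f\ge2$.

Let $\mathcal R=\T[G_\Q]/\ker\tau$.
We quote the following from \cite[Theorem 1.4.4, Proposition 1.5.1, Theorems 1.5.5 and 1.5.6]{BC}.
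There are modules $A_{ij}$ as in Lemma \ref{lem:det} such that $\mathcal R$ is the algebra of block matrices with entries of block $(i,j)$ in $A_{ij}$, and $\tau$ is the trace.
For $i\ne j$ there is an injection
\[
\Hom_\OO(N_{ij},\OO/\varpi^e)\hookrightarrow\Ext^1_{(\OO/\varpi^e)[G_\Q]}(\rho_j/\varpi^e,\rho_i/\varpi^e),
\]
and the extensions in its image are $\mathcal R$-modules.

Since the $\rho_\phi$ are semisimple, $\mathcal R$ embeds into $\prod_\phi{\rm End}(\rho_\phi)$.
So every finite $\mathcal R$-module is a quotient of a lattice in a sum of constituents of the $\rho_\phi$.
Our extensions are therefore continuous and unramified outside $p$.
At $p$ they come from Fontaine--Laffaille modules with weights in $[0,m-2]\subset[0,p-2]$.

Now let $j\ne*$ and $U=\rho_i\otimes\epsilon^{-j}$.
By \cite[Lemmas 4.4 and 4.5]{BK}, the Fontaine--Laffaille classes in $H^1(\Q_p,U/\varpi^e)$ lift to $H^1_f(\Q_p,U)$.
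Since $U/\varpi$ has no $G_\Q$-invariants, $H^1(\Z[1/p],U/\varpi^e)$ injects into $H^1(\Z[1/p],U[1/p]/U)$. Hence
\begin{equation}\label{eq:N}
\len N_{ij}\le\len\Sel(\rho_i\otimes\epsilon^{-j})\qquad(i\neq j,\ j\ne *).
\end{equation}

Suppose that all $A_{ij}$ with $i\ne j$ vanish in the factor belonging to $\phi$.
Then the $(j,j)$ entry is a character which occurs in $\rho_\phi$ and reduces to $\epsilon^j$.
It is crystalline and unramified outside $p$, so it is $\epsilon^b$ with $0\le b\le m-2$.
As $b\equiv j$ mod $p-1$, we get $b=j$.
For $j=a$, Lemma \ref{lem:occ} would give $\Theta^r\phi\ne0$, which is false.
So Lemma \ref{lem:det} (2) applies with $j=a$. With \eqref{eq:e} and \eqref{eq:N} it yields
\begin{equation}\label{eq:sum}
v(B)+v(\Lambda(f))\le\len\Sel(\rho_f\otimes\epsilon^{-a})+\sum_{i=1}^{m-2r-2}\len\Sel(\epsilon^{-i}).
\end{equation}

It remains to compute the last sum.
We have $H^1_f(\Q_p,\Q_p(-i))=0$ and $p-1\nmid i$.
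By Poitou--Tate duality, $\Sel(\epsilon^{-i})$ is therefore dual to $H^2(\Z[1/p],\OO(i+1))$.
For $i=2j-1$ this group has length $v(B_{2j})$, by the theorem of Mazur and Wiles \cite{MW}.
For both values of $\delta$, the odd $i$ in \eqref{eq:sum} correspond to $j=1,\dots,k-r-1$.
They contribute exactly $v(B)$, which cancels.
For $i=2j$ the group is $K_{4j}(\Z)\otimes\OO$, and it vanishes if $p$ does not divide the class number of $\Q(\zeta_p)^+$; see \cite[Chapter VI, \S\S8 and 10]{We}.
This completes the proof. \qed

\medskip

The same argument gives a Galois-theoretic condition under which the congruence already occurs in the lowest degree.

\begin{Cor}\label{cor:low}
In the situation of Theorem \ref{thm:sel}, suppose that $p$ is regular and that $\Sel(\rho_f\otimes\epsilon^{1-a})=0$.
Then the cusp forms $G_i$ of Theorem \ref{thm:cong} can all be taken of degree $r+1$.
\end{Cor}

\begin{proof}
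Take $j=a-1$. All the Selmer groups in \eqref{eq:N} vanish:
for $i=*$ by hypothesis, for $i<j$ by regularity, and for $i=a$ because $\Sel(\epsilon)=0$ by Kummer theory.
By Lemma \ref{lem:det} (1), $A_{ij}=0$ for all $i\neq j$.
As above, $\epsilon^{a-1}$ then occurs in $\rho_\phi$ for every eigenfunction $\phi$ belonging to $\T$.
Lemma \ref{lem:occ} gives $\Theta^{r+1}\phi\neq0$.
\end{proof}

\begin{Rem}\label{rem:comp}
The congruences in \cite{KM,KT,BBK} hold in a prescribed degree, provided that a Fourier coefficient of the Eisenstein series satisfies a condition on its valuation.
Theorem \ref{thm:cong} has no such condition, but outside Corollary \ref{cor:low} it does not determine the degree.
For $r=1$ and $\delta=0$, elements of Selmer groups were obtained from Klingen--Eisenstein congruences by Dummigan \cite{Du} in examples and by Urban \cite{Ur} for ordinary forms.
Theorem \ref{thm:sel} applies to every $r$ and assumes nothing about the slopes of $f$ at $p$.

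Our results have the following limits.
We treat one critical value, we need $4\mid k$, and we have not made $p_0(r)$ explicit in general.
We do not compare the period $\langle f,f\rangle/\eta_f$ with Deligne's period, and we do not prove the opposite inequality in Theorem \ref{thm:sel}.
Theorem \ref{thm:cong} is independent of Arthur's classification and of (G).
Theorem \ref{thm:sel} and Corollary \ref{cor:low} use the former, together with the results on which it rests, and for $\delta=0$ they are conditional on the latter.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Ara} T.~Arakawa, Jacobi Eisenstein series and a basis problem for Jacobi forms, Comment. Math. Univ. St. Pauli 43 (1994).

\bibitem{Art} J.~Arthur, \emph{The endoscopic classification of representations}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{BC} J.~Bella\"\i che, G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324, 2009.

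\bibitem{BBK} T.~Berger, J.~Brown, K.~Klosin, Klingen Eisenstein series congruences and modularity, arXiv:2501.10327.

\bibitem{BK} S.~Bloch, K.~Kato, $L$-functions and Tamagawa numbers of motives, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{Bo} S.~B\"ocherer, \"Uber die Fourier--Jacobi-Entwicklung Siegelscher Eisensteinreihen, Math. Z. 183 (1983).

\bibitem{BGK} S.~B\"ocherer, K.~Gunji, T.~Kikuta, On Siegel--Eisenstein series of level $p$ and their $p$-adic properties, arXiv preprint, 2025.

\bibitem{CH} G.~Chenevier, M.~Harris, Construction of automorphic Galois representations II, Camb. J. Math. 1 (2013).

\bibitem{CL} G.~Chenevier, J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem{Du} N.~Dummigan, Symmetric square $L$-functions and Shafarevich--Tate groups, Experiment. Math. 10 (2001).

\bibitem{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

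\bibitem{GJS} D.~Ginzburg, D.~Jiang, D.~Soudry, Poles of $L$-functions and theta liftings for orthogonal groups, J. Inst. Math. Jussieu 8 (2009).

\bibitem{HLS} M.~Harris, J.-S.~Li, C.~Skinner, The Rallis inner product formula and $p$-adic $L$-functions, in: Automorphic representations, $L$-functions and applications, de Gruyter, 2005.

\bibitem{Ib} T.~Ibukiyama, On Jacobi forms and Siegel modular forms of half integral weights, Comment. Math. Univ. St. Pauli 41 (1992).

\bibitem{JS} H.~Jacquet, J.~Shalika, On Euler products and the classification of automorphic representations I, Amer. J. Math. 103 (1981).

\bibitem{KM} H.~Katsurada, S.~Mizumoto, Congruences for Hecke eigenvalues of Siegel modular forms, Abh. Math. Semin. Univ. Hambg. 82 (2012).

\bibitem{KT} T.~Kikuta, S.~Takemori, Ramanujan type congruences for the Klingen--Eisenstein series, arXiv:1402.3159.

\bibitem{Kn} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

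\bibitem{Ku} N.~Kurokawa, Congruences between Siegel modular forms of degree two, Proc. Japan Acad. Ser. A 55 (1979).

\bibitem{MW} B.~Mazur, A.~Wiles, Class fields of abelian extensions of $\Q$, Invent. Math. 76 (1984).

\bibitem{Mi} S.~Mizumoto, On integrality of Eisenstein liftings, Manuscripta Math. 89 (1996).

\bibitem{Mu} A.~Murase, $L$-functions attached to Jacobi forms of degree $n$, I, J. Reine Angew. Math. 401 (1989).

\bibitem{Ra} S.~Rallis, Langlands' functoriality and the Weil representation, Amer. J. Math. 104 (1982).

\bibitem{Ri} K.~Ribet, A modular construction of unramified $p$-extensions of $\Q(\mu_p)$, Invent. Math. 34 (1976).

\bibitem{Tai} O.~Ta\"\i bi, Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups, J. Eur. Math. Soc. 21 (2019).

\bibitem{Ur} E.~Urban, Selmer groups and the Eisenstein--Klingen ideal, Duke Math. J. 106 (2001).

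\bibitem{We} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem{Wi} A.~Wiles, The Iwasawa conjecture for totally real fields, Ann. of Math. 131 (1990).

\end{thebibliography}

\end{document}
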